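\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\eps{\varepsilon}
\def\Hcal{\mathcal{H}}
\def\HC{\mathcal{H}_{\mathbb{C}}}
\def\Ecal{\mathcal{E}}
\def\Qcal{\mathcal{Q}}
\def\Ocal{\mathcal{O}}
\def\Gcal{\mathcal{G}}
\def\Ncal{\mathcal{N}}
\def\Ucal{\mathcal{U}}
\def\icomp{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable solitary waves through convexity]{Stable solitary waves for the
trapped cubic Schr\"odinger system: a short proof through convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

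\begin{abstract}
Noris, Tavares and Verzini proved that the cubic Schr\"odinger system with
trapping potentials, in dimension $N\leq3$, has conditionally orbitally stable
solitary waves with prescribed small masses. We deduce this theorem from one
elementary estimate: once masses and phases are factored out, the energy is
uniformly convex on a fixed product of balls. The argument needs neither their
bound on the ratio of the masses nor their condition on the scattering lengths.
We also give short proofs of their variational characterization of solitary waves
and of their stability criterion, on which the small mass theorem no longer depends.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $N\leq3$, and $\Omega$ stands for $\R^N$ or for a bounded
Lipschitz domain of $\R^N$. The potentials $V_1,V_2$ are trapping, that is,
\begin{equation}\label{eq:trap}\tag{TraPot}
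0\leq V_i\in C(\overline\Omega),\qquad
V_i(x)\to+\infty\ \text{ as }|x|\to\infty\ \text{ if }\Omega=\R^N.
\end{equation}
Given real scattering lengths $\mu_1,\mu_2,\beta$, we study the Gross--Pitaevskii
system
\begin{equation}\label{eq:nls}
\icomp\partial_t\Phi_i+\Delta\Phi_i-V_i\Phi_i
+(\mu_i|\Phi_i|^2+\beta|\Phi_j|^2)\Phi_i=0,\qquad \{i,j\}=\{1,2\},
\end{equation}
with homogeneous Dirichlet conditions when $\Omega$ is bounded. Two of the three
theorems below require one of the following alternatives:
\begin{equation}\label{eq:nondeg}\tag{NonDeg}
\begin{array}{l}
\mu_1\mu_2<0;\\
\mu_1,\mu_2\geq0,\quad(\mu_1,\mu_2)\neq(0,0),\quad\beta\neq-\sqrt{\mu_1\mu_2};\\
\mu_1,\mu_2\leq0,\quad(\mu_1,\mu_2)\neq(0,0),\quad\beta\neq\sqrt{\mu_1\mu_2}.
\end{array}
\end{equation}
The energy space is $\HC=H_1\times H_2$, where
\[
H_i=\Big\{v\in H^1_0(\Omega;\CC):\
\|v\|_i^2:=\int_\Omega(|\nabla v|^2+V_i|v|^2)\,dx<\infty\Big\},
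\]
with the norm $\|u\|^2=\|u_1\|_1^2+\|u_2\|_2^2$. Its real valued elements form the
space $\Hcal$. The mass of a function is $\Qcal(v)=\int_\Omega|v|^2\,dx$, and for
a pair we write $\Qcal(u)=(\Qcal(u_1),\Qcal(u_2))$. The energy is
\[
\Ecal(u)=\frac12\|u\|^2-F(u),\qquad
F(u)=\frac14\int_\Omega(\mu_1|u_1|^4+2\beta|u_1|^2|u_2|^2+\mu_2|u_2|^4)\,dx.
\]
Solitary waves $\Phi_i=e^{\icomp\omega_it}U_i$ with prescribed masses
$m=(m_1,m_2)$ are obtained from the solutions $(U,\omega)\in\Hcal\times\R^2$ of
\begin{equation}\label{eq:sol}
-\Delta U_i+(V_i+\omega_i)U_i=(\mu_iU_i^2+\beta U_j^2)U_i,\qquad
\Qcal(U_i)=m_i,\qquad \{i,j\}=\{1,2\}.
\end{equation}

Noris, Tavares and Verzini \cite{NTV} showed that \eqref{eq:sol} has a positive,
stable solution when \eqref{eq:nondeg} holds and the masses are small and
comparable. Their proof has three stages: an auxiliary maximization problem, a
stability criterion modelled on Shatah's work \cite{Shatah}, and a parametric
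Ambrosetti--Prodi theorem, which is used to verify the criterion.

A shorter route has since become standard. One minimizes $\Ecal$ locally on the
mass constraint and applies the compactness method of Cazenave and Lions
\cite{CL}; see \cite{BBJV} for a single equation, and \cite{NTV2} for systems on
bounded domains with $V_i=0$, $\mu_i>0$ and any ratio of the masses. This yields
the stability of the \emph{set} of minimizers. To reach an individual wave, as in
\cite{NTV}, one has to add a uniqueness theorem. Such theorems have been proved by
contraction for the Hartree equation \cite{AFGST}, and by the implicit function
theorem for planar systems with small couplings \cite{GZZ}. The whole scheme,
again with the implicit function theorem, is carried out in \cite{AGLM} for a
single magnetic equation. Our purpose is to replace its three steps (local
minimization, compactness of minimizing sequences, uniqueness) with one bound on a
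second derivative.

We prove all three theorems stated in the introduction of \cite{NTV}, and keep
their numbering. Let $\lambda_i$ be the first eigenvalue of $-\Delta+V_i$, and for
$\rho=(\rho_1,\rho_2)$ let
\[
M(\alpha,\rho)=\sup\{F(u):\ u\in\Hcal,\ \|u\|^2=\alpha,\ \Qcal(u)=\rho\}.
\]

\begin{theorem}\label{thm:1}
Assume \eqref{eq:trap} and \eqref{eq:nondeg}, and let $\rho_1,\rho_2>0$,
$\alpha>\lambda_1\rho_1+\lambda_2\rho_2$. Then the supremum $M(\alpha,\rho)$ is a
maximum. To each maximum point $u$ there correspond $\omega\in\R^2$ and a unique
$\gamma_u>0$ such that $(\sqrt{\gamma_u}\,u,\omega)$ solves \eqref{eq:sol} with
$m=\gamma_u\rho$.
\end{theorem}

The orbit of a pair is $\Ocal(u)=\{(z_1u_1,z_2u_2):z_i\in\CC,\ |z_i|=1\}$. The
waves produced by Theorem \ref{thm:1} form the set
\[
\Gcal_\alpha=\bigcup\big\{\Ocal(\sqrt{\gamma_u}\,u):\
u\text{ is a maximum point for }M(\alpha,\rho)\big\}.
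\]
As in \cite{NTV}, stability is conditional on the local solvability of
\eqref{eq:nls}; see Definition \ref{def:stab}.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:trap} and \eqref{eq:nondeg}. Fix $\rho_1,\rho_2>0$ and an open
interval $I\subset(\lambda_1\rho_1+\lambda_2\rho_2,\infty)$. Suppose that
$I\ni\alpha\mapsto u(\alpha)\in\Hcal$ is a $C^1$ curve of maximum points for
$M(\alpha,\rho)$, along which $\gamma(\alpha):=\gamma_{u(\alpha)}$ strictly
increases. Then $\Gcal_\alpha$ is conditionally orbitally stable for all
$\alpha\in I$. If there is only one positive maximum point, $\Gcal_\alpha$ is a
single orbit, so that the individual wave is stable.
\end{theorem}

The main result concerns small masses.

\begin{theorem}\label{thm:3}
Assume \eqref{eq:trap}, and let $\mu_1,\mu_2,\beta\in\R$ be arbitrary. There is
$\bar m>0$ with the following property. If $m_1,m_2>0$ and $m_1+m_2\leq\bar m$,
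then \eqref{eq:sol} has a solution $(U,\omega)$ with $U_1,U_2>0$ in $\Omega$, whose
solitary wave $(e^{\icomp\omega_1t}U_1,e^{\icomp\omega_2t}U_2)$ is conditionally
orbitally stable.
\end{theorem}

This contains \cite[Theorem 1.3]{NTV}, which also assumes \eqref{eq:nondeg} and
$1/k\leq m_2/m_1\leq k$, with $\bar m$ depending on $k$. Its authors expected the
latter restriction to be removable.

To prove Theorem \ref{thm:3} we write
$u_i=z_i\big(\sqrt{1-\Qcal(w_i)}\,\varphi_i+w_i\big)$, where $z_i\in\CC$,
$\varphi_i$ is the first eigenfunction and $w_i\perp\varphi_i$. The masses are then
$|z_i|^2$, and the phases drop out of the energy. What is left is a constant, plus
a positive definite quadratic form in $w$, plus a smooth term which is smaller by a
factor $m_1+m_2$. This function of $w$ is uniformly convex. Its minimum point is
the wave, uniqueness of the minimum point gives positivity, and quadratic growth
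gives stability.

The ingredients are classical. Small stable waves issuing from the first
eigenfunction go back to Rose and Weinstein \cite{RW}, splitting along $\varphi_i$
is customary in bifurcation theory, and stability through coercivity modulo phases
is the method of Weinstein \cite{W}. Our contribution is to use them in
coordinates where convexity is visible before any solution is known, uniformly in
the ratio of the masses.

Theorem \ref{thm:3} is proved in Section \ref{sec:small}, which can be read right
after the preliminaries. Sections \ref{sec:var} and \ref{sec:stab} contain the
proofs of Theorems \ref{thm:1} and \ref{thm:2}. There we keep two ideas of
\cite{NTV}: the relaxation of the constraint to $\|u\|^2\leq\alpha$, and the
computation in Lemma \ref{lem:e}. We dispense with the fine continuity properties
of Sobolev functions, the special variations used to find the sign of $\gamma_u$,
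and the continuity of $M$ with respect to the masses. The further application to
defocusing systems in \cite[Section 4.2]{NTV} is not considered here.

\subsection*{Notations and preliminaries}
All Hilbert spaces are regarded as real ones, $\langle\cdot,\cdot\rangle$ is the
scalar product of $\Hcal$, and $|u|=(|u_1|,|u_2|)$. The letter $j$ always denotes
the index different from $i$. We use three textbook facts.

\begin{itemize}
\item[(P1)] $H_i$ embeds continuously in $H^1_0(\Omega;\CC)$, hence in $L^6$, and
compactly in $L^2$ and $L^4$. The eigenvalue $\lambda_i$ is simple and has an
eigenfunction $\varphi_i>0$ with $\Qcal(\varphi_i)=1$. If $\lambda_i'>\lambda_i$ is
the second eigenvalue, then $\|v\|_i^2\geq\lambda_i'\Qcal(v)$ whenever
$\int_\Omega v\varphi_i\,dx=0$. See \cite[Theorems XIII.47 and XIII.67]{RS} and
\cite[Section 8.12]{GT}.

\item[(P2)] If $v\in H_i$, then $|v|\in H_i$ and $\||v|\|_i\leq\|v\|_i$
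\cite[Theorem 6.17]{LL}. If equality holds and $|v|$ is continuous and positive in
$\Omega$, then $v/|v|$ is constant, because
$|\nabla v|^2=|\nabla|v||^2+|v|^2|\nabla(v/|v|)|^2$.

\item[(P3)] Let $u\in\Hcal$ be a weak solution, for some real
$\omega_1,\omega_2,\gamma$, of
\begin{equation}\label{eq:gamma}
-\Delta u_i+(V_i+\omega_i)u_i=\gamma(\mu_iu_i^2+\beta u_j^2)u_i,\qquad i=1,2.
\end{equation}
Then $\Delta u_i\in L^2_{\rm loc}$, so $u_i\in H^2_{\rm loc}\subset C(\Omega)$.
Thus $u_i$ solves a linear equation with a locally bounded potential, and
$0\leq u_i\not\equiv0$ implies $u_i>0$ in $\Omega$
\cite[Theorems 8.8 and 8.19]{GT}.
\end{itemize}

By a solution of \eqref{eq:nls} we mean one which belongs to $C([0,T);\HC)$ and
conserves $\Ecal$ and both masses. The word ``conditionally'' refers to the
following hypothesis.
\begin{itemize}
\item[(LWP)] Every datum in $\HC$ gives rise to a solution, on a time interval
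whose length is bounded away from zero on bounded sets of data.
\end{itemize}

\begin{definition}\label{def:stab}
A set $\Gcal\subset\HC$ is \emph{conditionally orbitally stable} if, under (LWP),
to every $\eps>0$ there corresponds $\delta>0$ such that any solution with
$\dist(\Phi(0),\Gcal)<\delta$ extends to all $t\geq0$ and satisfies
$\dist(\Phi(t),\Gcal)<\eps$ at all times. A solitary wave with profile $U$ is
called conditionally orbitally stable if $\Ocal(U)$ is.
\end{definition}

We use Lyapunov's argument in the sequential form of \cite{CL}.

\begin{lemma}\label{lem:lyap}
Let $\Gcal\subset\HC$ be nonempty and bounded, with $\Ecal\equiv E_0$ and
$\Qcal\equiv m$ on $\Gcal$. Suppose that, for some $\eps_0>0$, every sequence with
\begin{equation}\label{eq:seq}
\dist(v^n,\Gcal)\leq\eps_0,\qquad\Ecal(v^n)\to E_0,\qquad\Qcal(v^n)\to m
\end{equation}
satisfies $\liminf_n\dist(v^n,\Gcal)=0$. Then $\Gcal$ is conditionally orbitally
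stable.
\end{lemma}

\begin{proof}
Let $0<\eps\leq\eps_0$. If no $\delta$ kept the solutions at distance less than
$\eps$ from $\Gcal$ for as long as they exist, continuity in time would give
solutions $\Phi^n$ and times $t_n$ with $\dist(\Phi^n(0),\Gcal)\to0$ and
$\dist(\Phi^n(t_n),\Gcal)=\eps$. Since $\Ecal$ and $\Qcal$ are conserved, and
Lipschitz on bounded sets, $v^n=\Phi^n(t_n)$ would satisfy \eqref{eq:seq}, a
contradiction. Solutions starting near $\Gcal$ are therefore bounded, and (LWP)
extends them to all $t\geq0$.
\end{proof}

\section{The maximization problem}\label{sec:var}

In this section and in the next one we assume \eqref{eq:trap} and
\eqref{eq:nondeg}, and fix $\rho_1,\rho_2>0$. The set
$S=\{u\in\Hcal:\Qcal(u)=\rho\}$ is a smooth manifold, with tangent spaces
$T_u=\{h\in\Hcal:\int_\Omega u_ih_i\,dx=0,\ i=1,2\}$. Consider the linear forms
\[
f_u=F'(u)|_{T_u},\qquad g_u=\langle u,\cdot\rangle|_{T_u}.
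\]
A pair $u\in S$ solves \eqref{eq:gamma} for some $\omega\in\R^2$ exactly when
$g_u=\gamma f_u$.

\begin{lemma}\label{lem:nocrit}
For every $u\in S$ we have $f_u\neq0$.
\end{lemma}

\begin{proof}
If $f_u=0$, there are $c_1,c_2\in\R$ such that
\begin{equation}\label{eq:alg}
\mu_iu_i^2+\beta u_j^2=c_i\quad\text{a.e. on }\{u_i\neq0\},\qquad i=1,2.
\end{equation}
By \eqref{eq:nondeg} and symmetry, we may suppose $\mu_1\neq0$. We claim that, for
some $b\geq0$, the function $s=u_1^2+bu_2^2$ takes finitely many values outside a
null set.

If $\beta^2\neq\mu_1\mu_2$, take $b=0$. Where $u_1u_2\neq0$, \eqref{eq:alg} is an
invertible linear system for $(u_1^2,u_2^2)$, which determines $s$. Elsewhere
$s\in\{0,c_1/\mu_1\}$.

If $\beta^2=\mu_1\mu_2$, then \eqref{eq:nondeg} forces $b:=\beta/\mu_1>0$. The left
hand sides in \eqref{eq:alg} are $\mu_1s$ and $\beta s$, so that
$s\in\{0,c_1/\mu_1,c_2/\beta\}$.

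Extended by zero, $s$ belongs to $W^{1,1}(\R^N)$, and its gradient vanishes a.e. on
each level set \cite[Lemma 7.7]{GT}. By the claim $s$ is constant in $\R^N$, and
being integrable it is zero. This contradicts $\int s\,dx\geq\rho_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
a) \underline{Existence.} The set $\Ucal=\{u\in S:\|u\|^2\leq\alpha\}$ contains
$(\sqrt{\rho_1}\varphi_1,\sqrt{\rho_2}\varphi_2)$. By the compact embeddings in
(P1), $F$ has a maximum on $\Ucal$. By Lemma \ref{lem:nocrit}, no maximum point has
$\|u\|^2<\alpha$. Hence $M(\alpha,\rho)=\max_\Ucal F$, and the two problems have
the same maximum points.

b) \underline{The equation.} Let $u$ be a maximum point. No $h\in T_u$ satisfies
$f_u(h)>0>g_u(h)$, since a curve in $S$ leaving $u$ with velocity $h$ would
increase $F$ while staying in $\Ucal$. Thus $g_u\geq0$ on the nonempty open
half-space $\{f_u>0\}$, hence on its closure. It follows that $g_u$ vanishes on
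$\ker f_u$, and that $g_u=\gamma f_u$ for a unique $\gamma\geq0$. So $u$ solves
\eqref{eq:gamma}.

c) \underline{The sign of $\gamma$.} By (P2), $|u|$ also maximizes $F$ on $\Ucal$.
Applying b) and (P3) to $u$ and to $|u|$, we see that each $u_i$ is continuous and
never vanishes in $\Omega$. Therefore $u_i$ has constant sign, and
$\int_\Omega u_i\varphi_i\,dx\neq0$. If $\gamma=0$, testing \eqref{eq:gamma} with
$\varphi_i$ gives $\omega_i=-\lambda_i$, and testing it with $u_i$ then gives
$\alpha=\lambda_1\rho_1+\lambda_2\rho_2$, which is excluded. Hence $\gamma>0$, and
multiplying \eqref{eq:gamma} by $\sqrt\gamma$ we obtain \eqref{eq:sol} for
$U=\sqrt\gamma\,u$.
\end{proof}

\begin{corollary}\label{cor:complex}
Let $\alpha>\lambda_1\rho_1+\lambda_2\rho_2$, and let $v\in\HC$ satisfy
$\Qcal(v)=\rho$ and $\|v\|^2\leq\alpha$. Then $F(v)\leq M(\alpha,\rho)$. In case of
equality, $\|v\|^2=\alpha$ and $v\in\Ocal(u)$ for some positive maximum point $u$.
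\end{corollary}

\begin{proof}
The pair $u=|v|$ lies in $\Ucal$, and $F(u)=F(v)$. In case of equality $u$ is a
maximum point, so it is continuous and positive, and
$\alpha=\|u\|^2\leq\|v\|^2\leq\alpha$. We conclude by (P2).
\end{proof}

\section{The stability criterion}\label{sec:stab}

Under the hypotheses of Theorem \ref{thm:2}, fix $\alpha^*\in I$, let
$\gamma^*=\gamma(\alpha^*)$, and set
\[
\Ecal_*(v)=\frac12\|v\|^2-\gamma^*F(v)=\frac{\Ecal(\sqrt{\gamma^*}\,v)}{\gamma^*},
\qquad e(\alpha)=\frac\alpha2-\gamma^*M(\alpha,\rho).
\]

\begin{lemma}\label{lem:e}
For every $\alpha\in I\setminus\{\alpha^*\}$ we have $e(\alpha)>e(\alpha^*)$.
\end{lemma}

\begin{proof}
Write $u=u(\alpha)$. Differentiating the constraints, we find $u'\in T_u$ and
$g_u(u')=1/2$. Hence $\frac{d}{d\alpha}M(\alpha,\rho)=f_u(u')=1/(2\gamma(\alpha))$,
and $e'(\alpha)=\frac12(1-\gamma^*/\gamma(\alpha))$ has the sign of
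$\alpha-\alpha^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $u$ be any maximum point for $M(\alpha^*,\rho)$, on the curve or not. For
$v\in S$ with $\|v\|^2\in I$,
\[
\Ecal_*(v)\geq e(\|v\|^2)\geq e(\alpha^*)=\Ecal_*(u).
\]
So $u$ is a local minimum point of $\Ecal_*$ on $S$, which gives $g_u=\gamma^*f_u$,
that is, $\gamma_u=\gamma^*$. Consequently, on $\Gcal=\Gcal_{\alpha^*}$,
\[
\|\cdot\|^2\equiv\gamma^*\alpha^*,\qquad
\Ecal\equiv\gamma^*e(\alpha^*),\qquad\Qcal\equiv\gamma^*\rho.
\]

Take $\eps_0$ so small that $\dist(\sqrt{\gamma^*}\,v,\Gcal)\leq\eps_0$ confines
$\|v\|^2$ to a compact subinterval of $I$, and let the sequence
$\sqrt{\gamma^*}\,v^n$ satisfy \eqref{eq:seq}. Along a subsequence,
$\|v^n\|^2\to\bar\alpha\in I$ and $v^n\rightharpoonup v$ in $\HC$. Then
$\|v\|^2\leq\bar\alpha$ and, by (P1), $\Qcal(v)=\rho$ and $F(v^n)\to F(v)$.
Corollary \ref{cor:complex} yields
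\[
e(\alpha^*)=\lim_n\Ecal_*(v^n)=\frac{\bar\alpha}2-\gamma^*F(v)\geq e(\bar\alpha).
\]
By Lemma \ref{lem:e}, $\bar\alpha=\alpha^*$ and equality holds. The corollary now
gives $\sqrt{\gamma^*}\,v\in\Gcal$ and $\|v\|^2=\alpha^*=\lim_n\|v^n\|^2$. Thus
$v^n\to v$ strongly, and Lemma \ref{lem:lyap} applies. The last assertion of the
theorem holds because every maximum point lies in the orbit of a positive one.
\end{proof}

\section{The case of small masses}\label{sec:small}

From now on we only assume \eqref{eq:trap}. Nothing from Sections \ref{sec:var} and
\ref{sec:stab} is used. Define
\[
[v]_i^2=\|v\|_i^2-\lambda_i\Qcal(v),\qquad
X_i=\Big\{v\in H_i:\int_\Omega v\varphi_i\,dx=0\Big\},
\]
and let $r>0$ be given by $2r^2=\min_i(\lambda_i'-\lambda_i)$. Since $\varphi_i$ is
an eigenfunction, $[c\varphi_i+v]_i=[v]_i$ for all $c\in\CC$. By (P1),
$[v]_i^2\geq2r^2\Qcal(v)$ on $X_i$. Hence $[\,\cdot\,]_i$ is a Hilbert norm on
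$X_i$, equivalent to $\|\cdot\|_i$, and $\Qcal\leq1/2$ on the ball
$B_i=\{v\in X_i:[v]_i\leq r\}$. We put $B=B_1\times B_2$ and
\[
\sigma_i(v)=\sqrt{1-\Qcal(v)}\,\varphi_i+v,\qquad v\in B_i.
\]

These maps provide coordinates on the set
\[
\Ncal=\big\{u\in\HC:\ 0<\|u_i\|_i^2\leq(\lambda_i+r^2)\Qcal(u_i),\ i=1,2\big\}.
\]
Namely, $u\in\Ncal$ if and only if
\begin{equation}\label{eq:coord}
u_i=z_i\,\sigma_i(w_i)\quad\text{with } z_i\in\CC\setminus\{0\},\ w_i\in B_i,
\qquad i=1,2.
\end{equation}
Indeed, \eqref{eq:coord} gives $\Qcal(u_i)=|z_i|^2$ and
$[u_i]_i=|z_i|[w_i]_i\leq r|z_i|$. Conversely, for $u\in\Ncal$ write
$u_i=c\varphi_i+y$ with $y\in X_i$, choose $z_i$ so that $|z_i|^2=\Qcal(u_i)$ and
$c/z_i\geq0$, and take $w_i=y/z_i$.

Let $a_{ii}=\mu_i$ and $a_{12}=a_{21}=\beta$. If $u$ is given by \eqref{eq:coord}
and $m=\Qcal(u)$, then
\begin{equation}\label{eq:J}
\Ecal(u)=J_m(w):=\frac12\sum_{i=1}^2m_i\big(\lambda_i+[w_i]_i^2\big)
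-\sum_{i,l=1}^2m_im_l\,G_{il}(w),
\end{equation}
where
\[
G_{il}(w)=\frac{a_{il}}4\int_\Omega|\sigma_i(w_i)|^2|\sigma_l(w_l)|^2\,dx
\]
does not depend on $m$. Because $1-\Qcal\geq1/2$ on $B_i$, the map $\sigma_i$ is
smooth near $B_i$, and it is bounded on $B_i$ together with its first two
derivatives. Because $H_i,H_l\subset L^4$, the integral is a continuous quartic
polynomial in $(\sigma_i,\sigma_l)$. So $G_{il}$ and its first two derivatives are
bounded on $B$. As $G_{il}$ involves only $w_i$ and $w_l$, there is $K>0$ such that
\begin{equation}\label{eq:K}
|G_{il}'(w)h|\leq K\big([h_i]_i+[h_l]_l\big),\qquad
|G_{il}''(w)(h,h)|\leq K\big([h_i]_i^2+[h_l]_l^2\big)
\end{equation}
for all $w\in B$, $h\in X_1\times X_2$ and $i,l\in\{1,2\}$. We choose
\[
\bar m=\frac{\min\{1,r\}}{4K},
\]
and fix $m_1,m_2>0$ with $m_1+m_2\leq\bar m$. Then $\theta:=2K(m_1+m_2)$ satisfies
$\theta\leq1/2$ and $\theta<r$.

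\begin{lemma}\label{lem:convex}
There is $w^*\in B$, with $[w_i^*]_i\leq\theta$ for $i=1,2$, such that
\begin{equation}\label{eq:growth}
J_m(w)-J_m(w^*)\geq\frac14\sum_{i=1}^2m_i[w_i-w_i^*]_i^2
\qquad\text{for all }w\in B.
\end{equation}
\end{lemma}

\begin{proof}
For any numbers $t_1,t_2$ we have
$K\sum_{i,l}m_im_l(t_i+t_l)=\theta\sum_im_it_i$. Therefore, by \eqref{eq:K},
\begin{equation}\label{eq:hess}
J_m''(w)(h,h)\geq(1-\theta)\sum_{i=1}^2m_i[h_i]_i^2
\geq\frac12\sum_{i=1}^2m_i[h_i]_i^2,\qquad w\in B.
\end{equation}
Being continuous and convex on a closed, bounded, convex subset of a Hilbert space,
$J_m$ has a minimum point $w^*\in B$, and $J_m'(w^*)(w-w^*)\geq0$ for all $w\in B$.
Taylor's formula and \eqref{eq:hess} give \eqref{eq:growth}. Choosing
$w=(0,w_2^*)$ and using \eqref{eq:K} again,
\[
0\leq J_m'(w^*)(-w_1^*,0)\leq-m_1[w_1^*]_1^2+\theta m_1[w_1^*]_1 .
\]
Thus $[w_1^*]_1\leq\theta$, and likewise $[w_2^*]_2\leq\theta$.
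\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Set $U_i=\sqrt{m_i}\,\sigma_i(w_i^*)$. Since
$[U_i]_i^2\leq\theta^2m_i<r^2\Qcal(U_i)$, the pair $U$ is an interior point of
$\Ncal$.

a) \underline{$U$ is a positive solution.} By \eqref{eq:J} and \eqref{eq:growth},
the minimum points of $\Ecal$ on $\Ncal\cap\{\Qcal=m\}$ are exactly the elements of
$\Ocal(U)$. By (P2), $|U|$ is one of them, so $|U_i|=z_iU_i$ with $|z_i|=1$. Both
$|U_i|$ and $U_i$ have positive integral against $\varphi_i$, whence $z_i=1$ and
$U_i\geq0$. As $U$ is interior to $\Ncal$, the Lagrange multiplier rule provides
$\omega$ such that \eqref{eq:sol} holds. By (P3), $U_i>0$ in $\Omega$.

b) \underline{Stability.} Both $\Ncal$ and the norm are invariant under changes of
phase, so $\Ncal$ contains every point within some distance $\eps_0>0$ of
$\Gcal=\Ocal(U)$. Let $v^n$ satisfy \eqref{eq:seq} with $E_0=\Ecal(U)$, write
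$v_i^n=z_i^n\sigma_i(w_i^n)$ as in \eqref{eq:coord}, and let $m^n=\Qcal(v^n)$. The
expression \eqref{eq:J} is a polynomial in the masses, with coefficients bounded on
$B$. Since $m^n\to m$,
\[
J_m(w^n)=J_{m^n}(w^n)+o(1)=\Ecal(v^n)+o(1)\longrightarrow\Ecal(U)=J_m(w^*).
\]
By \eqref{eq:growth}, $w^n\to w^*$. Also $|z_i^n|\to\sqrt{m_i}$, so that
$|z_i^n|\,\sigma_i(w_i^n)\to U_i$ in $H_i$. Hence $\dist(v^n,\Ocal(U))\to0$, and
Lemma \ref{lem:lyap} completes the proof.
\end{proof}

\begin{remark}
The proof in \cite{NTV} also shows that the wave is the only positive maximum point
of one of the problems $M$. This follows from the above as well. Suppose that
$1/k\leq m_2/m_1\leq k$, and that $m_1+m_2$ is so small that
$(1+k)\theta^2\leq r^2$. If $\Qcal(u)=m$ and $\|u\|=\|U\|$, then
\[
[u_i]_i^2\leq[U_1]_1^2+[U_2]_2^2\leq\theta^2(m_1+m_2)\leq r^2m_i,
\]
so $u\in\Ncal$. By step a), $\Ecal(u)\geq\Ecal(U)$, that is $F(u)\leq F(U)$, with
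equality only on $\Ocal(U)$. Therefore $U$ is the only positive maximum point for
$M(\|U\|^2,m)$.
\end{remark}

\end{document}
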